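\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\TB}{T_{\mathrm{BCOV}}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\LIM}{LIM}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
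\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}

\title[Tori and torsion for non-K\"ahler mirror pairs]{Pseudoholomorphic tori and analytic torsion\\ for non-K\"ahler mirror pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A closed integral affine manifold determines a symplectic manifold and a mirror family of complex manifolds, which in general are not K\"ahler. We prove the genus one mirror conjecture of Bershadsky, Cecotti, Ooguri and Vafa for all such pairs with oriented base, in every dimension. The result is an exact formula for the BCOV torsion of the mirror in terms of the genus one Gromov-Witten potential. We also prove that the potential converges and that the exponential of twice the potential continues meromorphically to the upper half-plane. For Nakamura threefolds the answer is the derivative of the Weierstrass function.
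\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that rational curves in a Calabi-Yau manifold are counted by periods of the mirror. Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} predicted that curves of genus one are counted by a spectral invariant of the mirror, a product of the analytic torsions of Ray and Singer \cite{RS}. For elliptic curves this is Kronecker's limit formula. For the quintic threefold it was proved by Zinger \cite{Z} and Fang, Lu and Yoshikawa \cite{FLY}. Eriksson, Freixas i Montplet and Mourougane \cite{EFM} extended it to Calabi-Yau hypersurfaces in projective spaces of any dimension, and surfaces with trivial first Chern class are studied in \cite{AE}. All of this work relies on algebraic geometry and Hodge theory.

Neither side of the prediction needs a K\"ahler metric for its definition. Evans and K\k{e}dra \cite{EK} asked which physical predictions survive for non-K\"ahler manifolds, and singled out the conjectures of \cite{BCOV}. They studied family Gromov-Witten invariants of the Kodaira-Thurston manifold, and left the B-model open.

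The natural setting for their question is the Strominger-Yau-Zaslow construction \cite{SYZ} without singular fibres. It includes the Kodaira-Thurston manifold and many other nilmanifolds and solvmanifolds. Mirror statements are known here for cohomology and special geometric structures \cite{LTY,CGKM} and for Fukaya categories \cite{Ab}. To our knowledge, the genus one conjecture has not been established for any non-K\"ahler pair. We prove it for the whole class.

\begin{dfn}[Semi-flat mirror pair]
Let $B$ be a closed connected manifold of dimension $n\geq2$, with an atlas whose transition maps lie in $\mathrm{SL}(n,\ZZ)\ltimes\RR^n$. It has a flat connection $\nabla$ and dual parallel lattices $\Lambda\subset TB$ and $\Lambda^*\subset T^*B$. Affine coordinates $x_j$ induce fibre coordinates $y_j$ on $TB$ and $\xi_j$ on $T^*B$. The symplectic manifold is
\[X=T^*B/\Lambda^*,\qquad\omega=\sum dx_j\wedge d\xi_j.\]
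A \emph{B-field} is a real $d^\nabla$-closed form $\beta\in\Omega^1(B;TB)$. For $\tau$ in the upper half-plane $\HH$ put
\[\kappa=\beta+\tau\,\id=\sum\kappa^j\otimes\partial_{x_j},\qquad s=\im\tau.\]
Then $\omega_\kappa=\sum\kappa^j\wedge d\xi_j$ is a closed form on $X$ with imaginary part $s\omega$. The \emph{mirror} $Y_\kappa$ is $TB/\Lambda$, with the complex structure whose $(1,0)$-forms are spanned by $dz_j=dy_j+\kappa^j$.
\end{dfn}

The holomorphic volume form $dz_1\wedge\dots\wedge dz_n$ has period one on a fibre, and its component of degree one along the base is $\kappa$. So $\kappa$ is already the canonical coordinate, and no further mirror map is needed. The \emph{genus one potential} of $X$ is
\[F_1(\kappa)=\sum_{A\neq0}\GW_1(A)\exp\Big(2\pi i\int_A\omega_\kappa\Big),\qquad A\in H_2(X;\ZZ)/\text{torsion}.\]
The usual degree zero term involves $c_{n-1}(X)$, which vanishes rationally.

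Choose a Riemannian metric $g$ on $B$ with parallel volume form; every conformal class contains one. Give $Y_\kappa$ the Hermitian metric $\frac1{2s^2}\sum g_{jk}dz_jd\bar z_k$. The condition on $g$ says that the holomorphic volume form has constant length. The \emph{BCOV torsion} is
\[\TB(Y_\kappa)=\prod_{p,q}\big(\det\Delta^{p,q}\big)^{(-1)^{p+q}pq},\]
where $\Delta^{p,q}$ is the $\dbar$-Laplacian and $\det$ is the zeta-regularised product of non-zero eigenvalues. Define $\TB(B)$ by the same formula, using the Hodge Laplacian of $B$ on $q$-forms with values in the flat bundle $\bigwedge^pT^*B$. This number does not depend on $\kappa$.

\begin{thm}\label{main}
There is a real constant $c=c(B,g)$ such that, for every B-field $\beta$:
\begin{enumerate}[(a)]
\item the series $F_1(\kappa)$ converges absolutely for large $s$, and $\exp(2F_1)$ extends to a meromorphic function of $\tau\in\HH$;
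\item for all $\tau$ outside a discrete subset of $\HH$,
\[\boxed{\TB(Y_\kappa)=\TB(B)\;e^{c/s^n}\;\big|\exp\big((-1)^nF_1(\kappa)\big)\big|^4.}\]
\end{enumerate}
\end{thm}

The last factor, including its sign and exponent, is the one which occurs for projective hypersurfaces \cite[Main Theorem]{EFM}. The excluded values of $\tau$ are those where the Hodge numbers of $Y_\kappa$ jump. The constant $c$ is the integral of a local expression in $g$, and it accounts for the holomorphic anomaly. The first two factors do not depend on $\beta$, so the invariants $\GW_1(A)$ can be read off from the Fourier coefficients of $\log\TB(Y_\kappa)$ as a function of the B-field. We do not assume that $B$ is homogeneous or geodesically complete.

We prove the theorem by showing that both sides count closed orbits of one flow. Let $L\subset T^*B$ be the set of non-zero integral covectors, which is an infinite covering space of $B$. An auxiliary metric $g_0$ on $B$ defines a vector field on $L$,
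\[V(m)=g_0^{-1}m/|m|,\qquad m\in L.\]
A \emph{closed orbit} $\gamma$ is a periodic trajectory of $V$ with a choice of period, up to time shift. It has a covering multiplicity $k_\gamma$ and a linearised return map $P_\gamma$ on $TB/\RR V$. Parallel transport around $\gamma$ fixes $m$ and induces a map $H_\gamma$ on $T^*B/\RR m$. We put
\[\qq^\gamma=\exp\Big(2\pi i\int_\gamma\langle m,\kappa\rangle\Big).\]
Call $g_0$ \emph{nondegenerate} if $\det(1-P_\gamma)\neq0$ for all $\gamma$. A generic metric is nondegenerate, and we fix one. Sums over closed orbits are always grouped by class in $H_1(B;\Lambda^*)/\text{torsion}$. Each class contains finitely many orbits.

\begin{thm}\label{Aside}
As formal series,
\[F_1(\kappa)=\frac12\sum_\gamma\frac{\sgn\det(1-P_\gamma)}{k_\gamma}\,\det(1-H_\gamma)\,\qq^\gamma.\]
\end{thm}

On the complex side we prove more than Theorem \ref{main} requires. Let $E$ be a flat complex vector bundle on $B$ with an arbitrary Hermitian metric, and let $E_\gamma$ be its holonomy around $\gamma$. The pullback of $E$ to $Y_\kappa$ is holomorphic. Write $T(Y_\kappa,E)$ and $T(B,E)$ for $\prod_q(\det\Delta^q)^{(-1)^qq}$, formed from the Dolbeault and de Rham complexes respectively.

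\begin{thm}\label{Bside}
The series in
\[Z_E(\kappa)=\exp\sum_\gamma\frac{\sgn\det(1-P_\gamma^{-1})}{k_\gamma}\,\tr(E_\gamma)\,\qq^\gamma\]
converges absolutely for large $s$, and $Z_E$ extends meromorphically to $\tau\in\HH$. There are constants $a_E,b_E,c_E$, independent of $\kappa$, such that for each $\beta$ and all $\tau$ outside a discrete set,
\[T(Y_\kappa,E)=T(B,E)\,\exp\big(a_Es+b_E+c_Es^{-n}\big)\,|Z_E(\kappa)|^2.\]
\end{thm}

Here are two examples, worked out in Section \ref{examples}. In both, $\beta=0$ and $q=e^{2\pi i\tau}$.

\begin{exm}[Nakamura threefolds]\label{sol}
Let $B$ be the mapping torus of a matrix $M\in\mathrm{SL}(2,\ZZ)$ acting on $\RR^2/\ZZ^2$, with $\tr M>2$. Write the eigenvalues of $M$ as $e^{\pm2\pi iz}$. Then $X$ and $Y_\kappa$ are solvmanifolds which admit no K\"ahler structure \cite{Ha}, and
\[e^{-F_1}=\frac{\wp'(z;\tau)}{\wp'(z;i\infty)},\qquad\TB(Y_\kappa)=\mathrm{const}\cdot e^{c/s^3}\,|\wp'(z;\tau)|^4.\]
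Here $\wp$ is the Weierstrass function of the lattice $\ZZ+\tau\ZZ$.
\end{exm}

\begin{exm}[The Kodaira-Thurston manifold]\label{kt}
For a suitable affine two-torus, $X$ is the Kodaira-Thurston manifold and $Y_\kappa$ is a primary Kodaira surface. As observed in \cite{EK}, $F_1=0$. So the genus one partition function of the mirror is $\TB(B)e^{c/s^2}$. The closed orbits become visible after twisting. If $E$ is a flat line bundle with holonomy $u$ along a suitable circle in $B$, then $Z_E$ is an elliptic gamma function:
\[Z_E=\prod_{k\geq1}\left(\frac{1-u^{-1}q^k}{1-uq^k}\right)^k.\]
\end{exm}

\subsection*{Outline of proof of Theorem \ref{main}}
\begin{itemize}
\item When the fibres of $X$ are small, each holomorphic torus of bounded area is swept out by straight circles in the fibres. The class $m$ of the circle moves along a closed orbit of $V$ (Proposition \ref{classify}). The argument is of the kind used in Floer theory for small Hamiltonians \cite{SZ}. The resulting count is modelled on the work of Ionel and Parker \cite{IP} on symplectic mapping tori, which covers the symplectic manifold in Example \ref{sol}.
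\item Fibrewise Fourier series turn the Dolbeault complex of $Y_\kappa$ into the de Rham complex of $B$ plus a Witten complex on $L$. This idea is due to Fukaya \cite{Fu}; see also \cite{KS}.
\item The flow of $V$ contracts the Witten complex. We substitute this contraction for the Hodge-theoretic one in the variation of the torsion. Taking a Fourier coefficient in $\beta$ then confines the calculation to a compact part of $L$, where it gives a sum over closed orbits (Proposition \ref{fourier}).
\item A curvature calculation in the style of Quillen \cite{Q} determines the remaining Fourier coefficient up to $a_Es+b_E$, and gives the meromorphic continuation.
\item A cancellation in the heat expansion shows that $a_Es+b_E$ drops out of the BCOV combination (Proposition \ref{limit}).
\end{itemize}

On closed manifolds, the relation between real torsion and closed orbits has a long history \cite{Fr,HL,BH}. Contraction along a flow is used in \cite{CD}, and our local calculation at an orbit is that of Guillemin's trace formula \cite{Gu}. The difficulty here is that $L$ is non-compact, has infinitely many components, and must be regularised as a whole. The idea that genus one mirror symmetry should be an equality of torsions is discussed by Lee \cite[Section 1.1]{Lee}.

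\subsection*{Generalisations}
We treat ordinary Gromov-Witten invariants of fibrations with a Lagrangian section and no singular fibres. We do not give a mirror formula for the twistor family invariants of \cite{EK}. Along that family the fibres of $X\to B$ do not stay Lagrangian, and one expects noncommutative and gerby deformations of $Y_\kappa$ to be needed.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{back} recalls the two-torus and the standard results we use.
\item Section \ref{orbits} proves compactness and genericity for closed orbits.
\item Sections \ref{tori} and \ref{enum} classify and count tori, proving Theorem \ref{Aside}.
\item Sections \ref{dolb}--\ref{anomaly} compute the torsion, proving Theorem \ref{Bside}.
\item Section \ref{large} proves Theorem \ref{main}, and Section \ref{examples} treats the examples.
\end{itemize}

\subsection*{Notation}
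Commutators of operators on forms are graded, $N$ denotes the form degree, and $\Str$ and $\str$ denote global and pointwise supertraces. The letter $C$ denotes a positive constant which may change from line to line.

\section{Background}\label{back}

\subsection{The two-torus}
The case $B=\RR/\ZZ$ shows the mechanism. Here $L$ consists of one circle for each integer $m\neq0$, and the sum in Theorem \ref{Aside} is
\[\frac12\sum_{m\neq0}\sum_{l\geq1}\frac{q^{|m|l}}{l}=-\log\prod_{m\geq1}(1-q^m).\]
This is the familiar count of coverings of a torus. On the $m$th Fourier mode of the mirror, $\dbar$ acts as $d/dx-2\pi im\tau$, and the corresponding Laplacian has determinant $|q^{-|m|/2}(1-q^{|m|})|^2$. Kronecker's limit formula assembles these into $|q^{1/24}\prod(1-q^m)|^4$. The factor $q^{1/24}$ corresponds to the term $a_Es$ of Theorem \ref{Bside}.

\subsection{Gromov-Witten invariants}\label{gw}
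As a complex bundle, $TX$ is the pullback of $TB\otimes\CC$, so $c_1(X)=0$. The form $\omega$ is exact on the cover $T^*B$, so all holomorphic spheres are constant. Hence, for $A\neq0$ and any compatible $J$, the compact moduli space $\mM_{1,1}(A,J)$ of one-pointed genus one stable maps contains only maps with smooth domain. Its expected dimension is two, and the divisor equation reads
\begin{equation}\label{divisor}\omega(A)\GW_1(A)=\int_{[\mM_{1,1}(A,J)]^{\mathrm{vir}}}\ev^*\omega.\end{equation}
The moduli space is \emph{clean} if it is a manifold whose tangent spaces are the kernels of the linearised problem. In that case the cokernels form the obstruction bundle, and the virtual class is dual to its Euler class; see \cite[Proposition 7.2.3]{MS} and \cite[Section 2.3]{EK}.

If $u$ is an immersed torus, the linearised operator $\mD_u$ induces a real Cauchy-Riemann operator $\mD_u^\perp$ of index zero on the normal bundle. The kernel of the one-pointed problem has dimension $2+\dim\ker\mD_u^\perp$, and its cokernel is that of $\mD_u^\perp$. If $\mD_u^\perp$ is invertible, moving the marked point traces out a component of the moduli space. Its orientation is the complex orientation times a sign. This sign is the parity of the spectral flow from $\mD_u^\perp$ to an invertible complex-linear Cauchy-Riemann operator.

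\subsection{Heat kernels}\label{heat}
We use the following facts about an operator $\Delta=\nabla^*\nabla+\mathcal E$ of Laplace type in dimension $d$; see \cite[Chapter 2]{BGV} and \cite{Gi}.

The heat kernel has an expansion $(4\pi t)^{-d/2}e^{-\mathrm{dist}^2/4t}\sum t^ku_k$ as $t\to0$, which may be differentiated in all variables and parameters. On the diagonal, $u_0=\id$ and $u_k$ is a universal polynomial of weight $2k$ in the covariant derivatives of $\mathcal E$, of the curvature of $\nabla$ and of the Riemann tensor. Each of these three tensors has weight two, and each derivative adds one. On a closed manifold it follows that, for any differential operator $Q$, the trace of $Qe^{-t\Delta}$ has an expansion in powers of $t$ whose coefficients are integrals of local densities.

Suppose that $\Delta$ is the square of a self-adjoint Dirac-type operator on a complete manifold. Choose an even cutoff $\chi$, supported in $(-\rho,\rho)$ and equal to one near zero. Set
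\[K_t=k_t(\Delta),\qquad k_t(x)=\frac1{\sqrt{4\pi t}}\int\chi(r)e^{-r^2/4t}\cos(r\sqrt x)\,dr.\]
Integration by parts gives, for every $j$,
\begin{equation}\label{trunc}|e^{-tx}-k_t(x)|\leq C_jt^j(1+x)^{-j}\qquad(0<t\leq1,\ x\geq0).\end{equation}
By finite propagation speed \cite{CGT}, the kernel $K_t(\cdot,m)$ is supported in the ball of radius $\rho$ about $m$ and depends only on the operator in that ball. It has the same small time expansion as the heat kernel.

\section{Closed orbits}\label{orbits}

A $d^\nabla$-closed form $\beta$ defines a closed one-form $\lambda_\beta=\langle m,\beta\rangle$ on $L$. Write $\lambda=\lambda_{\id}$, so that $\lambda(V)=|m|$. The function $|m|$ on $L$ is proper and is bounded below by some $\delta>0$. Moreover $d\log|m|$ and the derivatives of $V$ are bounded, because they depend only on the point $m/|m|$ of the compact cosphere bundle. Let $\phi_r$ be the flow of $V$.

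A loop in $L$ has a class $\alpha$ in the lattice $\Gamma=H_1(B;\Lambda^*)/\text{torsion}$, and the integral of $\lambda_\beta$ around it is the pairing $\langle\beta,\alpha\rangle$. We call $\ell(\alpha)=\langle\id,\alpha\rangle$ the \emph{action}.

Measure distances using any fixed metric on $B$, and let $\rho$ be less than its injectivity radius. If $\mathrm{dist}(\phi_{-r}m,m)\leq\rho$, let $\alpha(m,r)\in\Gamma$ be the class of the loop which follows the flow from $\phi_{-r}m$ to $m$ and returns along the short geodesic.

\begin{lma}\label{compact}
If $\rho$ is small enough then, for every $a$, the set
\[\{(m,r)\in L\times[0,\infty):\mathrm{dist}(\phi_{-r}m,m)\leq\rho,\ \alpha(m,r)\neq0,\ \ell(\alpha(m,r))\leq a\}\]
is a compact subset of $L\times(0,\infty)$. It is empty if $a\leq0$.
\end{lma}
\begin{proof}
The set is closed because $\alpha(m,r)$ is locally constant. Choose $r_0>0$ so that the loop is contractible whenever $r,\rho\leq r_0$. For $r\geq r_0$, the integral $S$ of $\lambda$ along the flow segment satisfies $S\geq\delta r$. It also satisfies $S\geq C^{-1}|m|$, since $d\log|m|$ is bounded. The integral along the geodesic is at most $C\rho|m|$ in absolute value, and so at most $S/2$ for small $\rho$. The action is then at least $S/2$, which bounds both $r$ and $|m|$.
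\end{proof}

We fix such a $\rho$. Closed orbits have positive action, so a nondegenerate metric has finitely many closed orbits of action at most $a$.

\begin{lma}
Nondegenerate metrics form a residual set.
\end{lma}
\begin{proof}
We may use the vector field $g_0^{-1}m$, which has the same orbits and return maps as $V$. Consider the projection to $B$ of a prime closed orbit. Suppose that two different points $m,m'$ of the orbit project to the same point with the same tangent line. Then $m'$ is proportional to $m$. Divisibility is constant along the orbit, so $m'=-m$. The involution $m\mapsto-m$ therefore maps the orbit to itself and reverses its direction. It must then have a fixed point, which is impossible.

So the projection has finitely many multiple points, and some ball $U\subset B$ meets it in a single arc, traversed once. On the sheet of $L$ over $U$ containing this arc, any compactly supported variation of the vector field is induced by a variation of $g_0^{-1}$ supported in $U$. This variation affects no other part of the orbit. Hence the value and the derivative of the return map can be varied arbitrarily. Parametric transversality now applies as in the Kupka-Smale theorem \cite{AR}: for a residual set of metrics, no prime orbit has a root of unity as an eigenvalue of $P_\gamma$.
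\end{proof}

\section{Pseudoholomorphic tori in $X$}\label{tori}

The coordinates $(x,\xi)$ define a flat torsion-free connection $\nabla$ on $X$ preserving $\omega$, and a splitting $TX=TB\oplus T^*B$. For $\epsilon>0$ define a compatible almost complex structure
\[J(v,v^*)=(-\epsilon g_0^{-1}v^*,\ \epsilon^{-1}g_0v).\]
We use the metric $\epsilon\omega(\cdot,J\cdot)=|v|^2+\epsilon^2|v^*|^2$. Dilating the fibres of $T^*B$ identifies these structures with those for $\epsilon=1$, and they are locally invariant under constant fibre translations. The constants below are therefore independent of $\epsilon$.

Fix $a>0$. Let $u\colon\Sigma\to X$ be a non-constant $J$-holomorphic torus of area at most $a$, with projection $b\colon\Sigma\to B$. Write $\Sigma$ as a quotient of $\CC$, with coordinate $\sigma+i\theta$, by a lattice in which $i$ is a shortest non-zero vector. The Cauchy-Riemann equation is $\partial_\theta u=J\partial_\sigma u$, and its linearisation is
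\[\mD_uw=\nabla_\theta w-J\nabla_\sigma w-(\nabla_wJ)\partial_\sigma u.\]

\begin{lma}\label{estimate}
If $\epsilon$ is small enough, depending only on $a$ and $g_0$, then $b$ maps each circle $\sigma=\mathrm{const}$ into a small affine ball. Moreover $\mD_u$ is injective on sections whose mean over each such circle, in affine coordinates, is zero.
\end{lma}
\begin{proof}
The energy of $u$ is at most $\epsilon a$, and open discs of radius $1/2$ embed in $\Sigma$. The mean value inequality \cite[Lemma 4.3.1]{MS} gives $|du|^2\leq C\epsilon a$ everywhere. This proves the first claim.

For any section $w$, the form $2\omega(\nabla_\sigma w,\nabla_\theta w)\,d\sigma\wedge d\theta=d\big(\omega(w,\nabla w)\big)$ is exact. Hence, in $L^2$,
\[\|\nabla_\theta w-J\nabla_\sigma w\|^2=\|\nabla_\theta w\|^2+\|\nabla_\sigma w\|^2.\]
If $\mD_uw=0$, the left-hand side is at most $C\epsilon a\|w\|^2$. If $w$ has mean zero on each circle, the Poincar\'e inequality gives $\|w\|\leq C\|\nabla_\theta w\|$. For small $\epsilon$ these force $w=0$.
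\end{proof}

\begin{prp}\label{classify}
For such $\epsilon$, we have
\begin{equation}\label{form}u(\sigma,\theta)=\big(b(\sigma),\ \xi(\sigma)+\theta\,m(\sigma)\big),\end{equation}
where $m(\sigma)$ is a periodic trajectory of $\epsilon g_0^{-1}m$ on $L$, the path $b(\sigma)$ is its projection, and $\xi(\sigma)$ is parallel along $b$.
\end{prp}
\begin{proof}
Over an affine ball $X$ is a product, so each circle $\sigma=\mathrm{const}$ has a class $m\in\Lambda^*$ in the fibre. These classes form a parallel section of $b^*\Lambda^*$. The section $w=\partial_\theta u-(0,m)$ has mean zero on each circle. Differentiating the Cauchy-Riemann equation gives $\mD_u\partial_\theta u=0$. Also $\mD_u(0,m)=0$, because $m$ is parallel and $J$ is constant along the fibres. By Lemma \ref{estimate}, $w=0$. Thus
\[\partial_\theta u=(0,m),\qquad\partial_\sigma u=-J\partial_\theta u=(\epsilon g_0^{-1}m,0).\]
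Finally $m\neq0$, since $u$ is not constant.
\end{proof}

Let $i$ and $T+i\vartheta$, with $T>0$, generate the lattice of $\Sigma$. Then $m|_{[0,T]}$ is a reparametrised closed orbit $\gamma$. Write $\widetilde H_\gamma$ for its holonomy on the fibre $F$ of $X$ over $b(0)$. The pair $(\xi(0),\vartheta)$ lies in the compact group
\[G=\{(\xi,\vartheta)\in F\times\RR/\ZZ:\ \widetilde H_\gamma\xi+\vartheta\,m(0)=\xi\}.\]
Conversely, any such data define an immersed holomorphic torus by \eqref{form}, and
\begin{equation}\label{area}\int_\Sigma u^*\omega_\kappa=\int_\gamma\lambda_\kappa.\end{equation}
In particular the area of $u$ is the action of $\gamma$.

The real homology class of $u$ and the class of $\gamma$ in $\Gamma$ determine one another. Indeed, $H^2(X;\RR)$ is spanned by closed forms which are constant along the fibres and have degree $0$, $1$ or $2$ in $d\xi$. Those of degree $0$ or $2$ vanish on \eqref{form}, and those of degree $1$ are covered by \eqref{area}.

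\section{Enumeration of tori in $X$}\label{enum}

\subsection{The moduli space}
By Lemma \ref{compact} we can shrink $\epsilon$ so that $T>1$ for all closed orbits of action at most $a$. The coordinate $\sigma+i\theta$ centred at a marked point is then unique up to sign, and changing the sign replaces $m(0)$ by $-m(0)$. So the moduli space of one-pointed tori of area at most $a$ has a double cover
\[\coprod_{\ell(\gamma)\leq a}\mM_\gamma.\]
Here $\mM_\gamma$ is a bundle with fibre $G$ over the prime orbit underlying $\gamma$, the projection being $m(0)$. Inspecting the Lie algebra of $G$ gives
\begin{equation}\label{dim}\dim\mM_\gamma=2+\dim\ker(1-H_\gamma).\end{equation}

\subsection{Regularity, obstructions and orientations}
\begin{prp}\label{clean}
The moduli space is clean. The obstruction bundle over $\mM_\gamma$ has rank $\dim\ker(1-H_\gamma)$ and is pulled back from a circle. If this rank is zero, every torus in $\mM_\gamma$ has sign
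\[\sgn\det(1-P_\gamma)\cdot\sgn\det(1-H_\gamma).\]
\end{prp}
\begin{proof}
Translation in $\theta$, lifted by parallel transport, is a circle action commuting with $\mD_u$. On each Fourier mode, $\mD_u$ is an ordinary differential operator on a circle and has index zero. By Lemma \ref{estimate} it is invertible on the non-zero modes. The same holds for its restriction to $T\Sigma$, and hence for $\mD_u^\perp$. So the kernel and cokernel of $\mD_u^\perp$ come from invariant sections. For these,
\[J\mD_u(v,v^*)=\big(\nabla_\sigma v-\epsilon(\nabla_vg_0^{-1})m,\ \nabla_\sigma v^*\big).\]
The first component is the linearised flow equation. On the normal bundle $TB/\RR V\oplus T^*B/\RR m$, the monodromy of this equation is therefore $P_\gamma\oplus H_\gamma$. Since $1-P_\gamma$ is invertible, the kernel and cokernel have dimension $\dim\ker(1-H_\gamma)$. Comparison with \eqref{dim} proves that the moduli space is clean. The displayed operator does not depend on $(\xi,\vartheta)$, so the obstruction bundle is pulled back from the prime orbit.

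For the sign, choose a $\theta$-invariant complex trivialisation of the normal bundle. In it, $\mD_u^\perp=\partial_\theta-i\partial_\sigma+S(\sigma)$. Deform $S$ linearly to a complex scalar for which the operator is invertible. On sections of mean zero, the Hilbert transform in $\theta$ is a complex structure commuting with the whole path of operators. These sections therefore contribute even spectral flow. On invariant sections, the parity of the spectral flow is the change in sign of $\det(1-\text{monodromy})$. At the end of the path the monodromy is complex-linear, so this determinant is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Aside}]
We evaluate \eqref{divisor} on $\mM_\gamma$. If $\det(1-H_\gamma)=0$, the obstruction bundle has positive rank and is trivial on a double cover. The contribution is then zero.

Otherwise, write $m(0)=d\,m_0$ with $m_0$ primitive and $d>0$. The map $H_\gamma$ has $|\det(1-H_\gamma)|$ fixed points on the torus $F/\RR m_0$. The projection $G\to F$ is $d$-to-one onto the corresponding circles, each of which has class $m_0$. So, with the complex orientation, integrating $\ev^*\omega$ over $G$ gives the one-form $|\det(1-H_\gamma)|\,\lambda$ on the prime orbit. With the sign from Proposition \ref{clean}, the integral over $\mM_\gamma$ is
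\[\sgn\det(1-P_\gamma)\,\det(1-H_\gamma)\,\ell(\gamma)/k_\gamma.\]
Divide by two for the double cover, and by $\omega(A)=\ell(\gamma)$. Since $a$ was arbitrary, \eqref{area} gives the theorem.
\end{proof}

\section{The Dolbeault complex of the mirror}\label{dolb}

\subsection{Fourier series}
Sending $dx_j$ to its $(0,1)$-part identifies the pullback of $T^*B\otimes\CC$ isometrically with $\bigwedge^{0,1}Y_\kappa$. The Dolbeault operator of $E$ becomes
\[D=d-\sum\kappa^j\wedge\partial_{y_j},\]
where $d$ is the de Rham operator of $E$ in the variables $x$. The volume form of $Y_\kappa$ is a constant multiple of $dx\,dy$, so adjoints can be taken in a Hilbert space independent of $\kappa$.

Expand sections in the functions $e^{2\pi i\langle m,y\rangle}$, for $m\in\Lambda^*$. The mode $m=0$ is the de Rham complex of $(B,E)$. The other modes together form the complex of $E$-valued forms on $L$ with differential
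\begin{equation}\label{witten}D=d-2\pi i\,\lambda_\kappa\wedge.\end{equation}
Unless we say otherwise, $D$ and $\Delta=[D,D^*]$ now act on $L$, with the metric $g$. They are direct summands of operators on the closed manifold $Y_\kappa$. So $\Delta$ has discrete spectrum and its heat traces have the usual expansions. We have
\[\log T(Y_\kappa,E)=\log T(B,E)+\mT_E(\kappa),\qquad\mT_E=-\frac{d}{dz}\Big|_{z=0}\Str(N\Delta^{-z}).\]
Call $\kappa$ \emph{acyclic} if $\ker\Delta=0$. This is an open condition, and $\mT_E$ is smooth where it holds.

If two B-fields differ by a form with integral periods, their difference is $d^\nabla v$ for a section $v$ of $TB/\Lambda$. Multiplication by $e^{2\pi i\langle m,v\rangle}$ conjugates the two differentials. So, for fixed $\tau$, the function $\mT_E$ descends to the compact torus
\[\TT=H^1(B;TB)/H^1(B;\Lambda).\]
The characters of $\TT$ are the functions $e^{2\pi i\langle\beta,\alpha\rangle}$ with $\alpha\in\Gamma$.

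We will also use local coordinates $(x,y')$ on $Y_\kappa$ with $s\,dy'_j=\re dz_j$. In these,
\begin{equation}\label{model}D=\sum dx_j\wedge(\partial_{x_j}-i\partial_{y'_j}),\end{equation}
which does not involve $\kappa$.

\subsection{Variation of the torsion}
Suppose that $\kappa$ is acyclic and put $h=D^*\Delta^{-1}$, so that $[D,h]=1$.

\begin{lma}\label{hopf}
Let $Q$ be a smoothing operator on $Y_\kappa$ of degree $1$ preserving the non-zero modes. Let $k$ be a bounded operator of degree $-1$ preserving the domain of $D$. If both anticommute with $D$, then $\Str(Qk)=0$.
\end{lma}
\begin{proof}
The operator $Qk$ is of trace class and commutes with $D$. Its compression to an eigenspace of $\Delta$ is an endomorphism of a finite-dimensional acyclic complex, and so has supertrace zero. Sum over the eigenspaces.
\end{proof}

Let $\nu$ be the derivative of $D$ along a path of parameters $\kappa$. It is a first order differential operator on $Y_\kappa$ which anticommutes with $D$. Define
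\[W_\nu(t)=\Str(e^{-t\Delta}\nu h).\]
Since $\partial_tW_\nu=-\Str(\nu D^*e^{-t\Delta})$, the function $W_\nu$ has an expansion as $t\to0$ in powers of $t$ and a single term in $\log t$. The expansion depends smoothly on parameters. For such a function, let $\LIM$ denote the constant term plus $\Gamma'(1)$ times the coefficient of $\log t$, where $\Gamma(z)$ is Euler's gamma function. This is the ordinary limit whenever that exists.

\begin{lma}\label{variation}
The derivative of $\mT_E$ along the path is $\LIM(W_\nu+\overline{W_\nu})$. In particular $\partial_\tau\mT_E=\LIM W_\mu$, where $\mu=\partial_\tau D$.
\end{lma}
\begin{proof}
The derivative of $\Delta$ is $[\nu,D^*]$ plus its adjoint. Cyclicity of the supertrace and $[N,D^*]=-D^*$ give
\[\Str(N[\nu,D^*]e^{-t\Delta})=\Str(\nu D^*e^{-t\Delta}).\]
So the derivative of $\Str(Ne^{-t\Delta})$ is $t\partial_t(W_\nu+\overline{W_\nu})$. The derivative of $\Str(N\Delta^{-z})$ is therefore
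\[-\frac{z}{\Gamma(z)}\int_0^\infty t^{z-1}(W_\nu+\overline{W_\nu})\,dt.\]
Now differentiate at $z=0$.
\end{proof}

\section{Dependence on the B-field}\label{bfield}

For $\alpha\in\Gamma$ put
\[n_\alpha(E)=\sum_{[\gamma]=\alpha}\frac{\sgn\det(1-P_\gamma^{-1})}{k_\gamma}\tr(E_\gamma).\]
This vanishes unless $\ell(\alpha)>0$.

\begin{prp}\label{fourier}
There is an $s_0$ such that every $\kappa$ with $s\geq s_0$ is acyclic and satisfies
\[\mT_E(\kappa)=\Phi_E(s)+2\re\sum_\alpha n_\alpha(E)\,e^{2\pi i\langle\kappa,\alpha\rangle},\]
where $\Phi_E$ depends only on $s$. The series converges absolutely.
\end{prp}

\begin{proof}
\emph{Step 1: contraction by the flow.} For $r\geq0$ define
\[(U_rf)(m)=\exp\Big(2\pi i\int_{\phi_{-r}m}^m\lambda_\kappa\Big)\,(\phi_{-r}^*f)(m).\]
The integral and the parallel transport in $E$ are taken along the flow. The operator $U_r$ commutes with $D$, and Cartan's formula gives $\partial_rU_r=-[D,\iota_V]U_r$. Since $V$ has bounded derivative and $\lambda(V)\geq\delta$, the $L^2$ operator norm satisfies
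\[\|U_r\|\leq Ce^{(C-2\pi s\delta)r}.\]
Choose $s_0$ so that the exponent is negative. Then $h_V=\int_0^\infty\iota_VU_r\,dr$ is bounded.

On compactly supported forms, $[D,\int_0^R\iota_VU_r\,dr]=1-U_R$. Such forms are dense in the domain of $D$. Letting $R\to\infty$, we see that $h_V$ preserves this domain and $[D,h_V]=1$. A harmonic form is therefore exact, so $\kappa$ is acyclic.

Fix $\tau$ and $\alpha\neq0$. Choose a B-field $\beta'$ with $\langle\beta',\alpha\rangle\neq0$, and let $\nu=-2\pi i\lambda_{\beta'}\wedge$ be the derivative of $D$ in that direction. Lemma \ref{hopf}, with $Q=e^{-t\Delta}\nu$ and $k=h-h_V$, gives
\[W_\nu(t)=\Str(e^{-t\Delta}\nu h_V)=-\Str(h_Ve^{-t\Delta}\nu).\]
By \eqref{trunc}, the operator $(e^{-t\Delta}-K_t)\nu$ has trace norm $O(t)$. Hence
\begin{equation}\label{kernel}W_\nu(t)=-\int_0^\infty\!\!\int_L\str\big(\iota_VU_rK_t\nu\big)(m,m)\,dm\,dr+O(t).\end{equation}
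The integral over $L$ of the absolute value of the integrand is at most the trace norm of $\iota_VU_rK_t\nu$, which is integrable in $r$. These bounds are uniform when $\beta$ ranges over a compact cube of forms parametrising $\TT$. We may therefore interchange integrals over $\TT$, $L$ and $r$.

\emph{Step 2: localisation.} The integrand in \eqref{kernel} involves $K_t(\phi_{-r}m,m)$, so it vanishes unless $\mathrm{dist}(\phi_{-r}m,m)\leq\rho$. On a ball of radius $\rho$ the form $\lambda_\beta$ is exact and can be removed by a unitary gauge transformation. Thus $K_t(m',m)$ depends on $\beta$ only through the factor $\exp(2\pi i\int_m^{m'}\lambda_\beta)$, taken along the short geodesic.

Including the factor in $U_r$, we find that the integrand equals its value at $\beta=0$ times $e^{2\pi i\langle\beta,\alpha(m,r)\rangle}$. So, up to $O(t)$, the $\alpha$th Fourier coefficient of $W_\nu(t)$ is the expression \eqref{kernel} at $\beta=0$, with the integral restricted to the set where $\alpha(m,r)=\alpha$. By Lemma \ref{compact}, this is a compact subset of $L\times(0,\infty)$.

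\emph{Step 3: the limit $t\to0$.} On compact sets the kernel $K_t$ is a Gaussian approximation to the delta function of the diagonal. By nondegeneracy, the map $(m,r)\mapsto(\phi_{-r}m,m)$ is transverse to the diagonal. Its intersection with the diagonal has one circle for each closed orbit $\gamma$. If $\gamma$ has period $T$, then flow-box coordinates show that this circle contributes, in the limit,
\[-\frac{e^{2\pi i\tau\ell(\alpha)}\tr(E_\gamma)}{|\det(1-P_\gamma^{-1})|}\int_0^{T/k_\gamma}\str_{\bigwedge T^*B}\big(\iota_V\,\phi_{-T}^*\,\nu\big)(\gamma(r))\,dr.\]
The map $d\phi_{-T}$ fixes $V$ and acts as $P_\gamma^{-1}$ on an invariant complement. So the supertrace is $-2\pi i\lambda_{\beta'}(V)\det(1-P_\gamma^{-1})$. Summing over $\gamma$, the $\alpha$th Fourier coefficient of $W_\nu(t)$ tends to
\[2\pi i\langle\beta',\alpha\rangle\,n_\alpha(E)\,e^{2\pi i\tau\ell(\alpha)}.\]

\emph{Step 4: conclusion.} Apply this to $\alpha$ and $-\alpha$, use Lemma \ref{variation}, and divide by $2\pi i\langle\beta',\alpha\rangle$. The $\alpha$th Fourier coefficient of $\mT_E$ is
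\[n_\alpha(E)e^{2\pi i\tau\ell(\alpha)}+\overline{n_{-\alpha}(E)e^{2\pi i\tau\ell(-\alpha)}}.\]
At most one of these two terms is non-zero. Since $\mT_E$ is smooth on $\TT$, its Fourier series converges absolutely. Its mean value $\Phi_E$ depends only on $s$, because changing $\re\tau$ is a translation of $\TT$.
\end{proof}

\section{The holomorphic anomaly}\label{anomaly}

\begin{prp}\label{harmonic}
There is a constant $c_E$ such that, for every $\beta$, the function $\mT_E-c_Es^{-n}$ is harmonic in $\tau$ wherever $\kappa$ is acyclic.
\end{prp}
\begin{proof}
The operator $D$ is holomorphic in $\tau$, so $[D,\partial_{\bar\tau}h]=0$. By Lemma \ref{hopf}, the derivative of $h$ contributes nothing to $\partial_{\bar\tau}W_\mu$. Next, $\partial_{\bar\tau}\Delta=[D,\mu^*]$, so Duhamel's formula gives $\partial_{\bar\tau}e^{-t\Delta}=-[D,M_t]$, where
\[M_t=\int_0^te^{-r\Delta}\mu^*e^{-(t-r)\Delta}\,dr=-\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}e^{-t(\Delta+\varepsilon\mu^*)}.\]
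Expanding the identity $\Str[D,M_t\mu h]=0$, we obtain
\[\partial_{\bar\tau}W_\mu(t)=-\Str([D,M_t]\mu h)=\Str(M_t\mu).\]
Since $\mu$ annihilates the zero mode, the last supertrace may be taken over all sections on $Y_\kappa$. There $\Delta+\varepsilon\mu^*$ is of Laplace type. By Lemma \ref{variation} and Section \ref{heat}, $\partial_{\bar\tau}\partial_\tau\mT_E$ is the integral over $Y_\kappa$ of a density determined locally by $\Delta$, $\mu$ and $\mu^*$. The density is linear in each of the last two.

In the coordinates of \eqref{model}, $\Delta$ is independent of $\kappa$ and $\mu=-s^{-1}\sum dx_j\wedge\partial_{y'_j}$. The density is therefore $s^{-2}f(x)\,dx\,dy'$ with $f$ independent of $\kappa$. A fibre has $dy'$-volume $s^{-n}$. Hence $\partial_{\bar\tau}\partial_\tau\mT_E$ is a constant multiple of $s^{-n-2}$. Finally, $\partial_{\bar\tau}\partial_\tau s^{-n}=\frac14n(n+1)s^{-n-2}$.
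\end{proof}

\begin{lma}\label{poles}
Fix $\beta$. The set of $\tau\in\HH$ for which $\kappa$ is not acyclic is closed and discrete. Near a point $\tau_0$ of this set, $\mT_E=k\log|\tau-\tau_0|^2+O(1)$ for some $k\in\ZZ$.
\end{lma}
\begin{proof}
Complete the forms of degree $q$ in the Sobolev norm of order $n+1-q$ on $Y_\kappa$. Then $D=D_\tau$ is a holomorphic family of bounded operators. At any $\tau_0$ we have the Hodge decomposition $\mH\oplus\mathcal C\oplus D_{\tau_0}\mathcal C$ into harmonic, coexact and exact forms. For nearby $\tau$, the whole space is still $\mH\oplus\mathcal C\oplus D_\tau\mathcal C$, and $D_\tau$ is injective on $\mathcal C$.

Dividing by the acyclic subcomplex $\mathcal C\oplus D_\tau\mathcal C$ gives a finite-dimensional complex $(\mH,\delta_\tau)$, holomorphic in $\tau$, with the same cohomology. So the non-acyclic set is a closed analytic subset of $\HH$. It is a proper subset by Proposition \ref{fourier}, and hence discrete.

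Separate the eigenvalues of $\Delta$ which tend to zero as $\tau\to\tau_0$ from the rest. The rest contribute a continuous function to $\mT_E$. The small eigenspaces form a subcomplex which projects isomorphically onto $(\mH,\delta_\tau)$, by maps tending to the identity. So $\mT_E$ differs by $O(1)$ from the logarithmic torsion of $(\mH,\delta_\tau)$. On a punctured neighbourhood of $\tau_0$ the latter is $\log|f|^2$, where $f$ is an alternating product of minors of $\delta_\tau$. This $f$ is meromorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bside}]
Convergence was shown in Proposition \ref{fourier}. Averaging Proposition \ref{harmonic} over $\TT$ shows that $\Phi_E(s)-c_Es^{-n}$ is harmonic. It therefore equals $a_Es+b_E$ for some constants.

Fix $\beta$ and consider $\mT_E-a_Es-b_E-c_Es^{-n}$. It is harmonic outside a discrete set, with the singularities of Lemma \ref{poles}. Its $\tau$-derivative is meromorphic with simple poles and integer residues. Since $\HH$ is simply connected, the function is $\log|f|^2$ for a meromorphic $f$ on $\HH$. For large $s$ we have $|f|=|Z_E|$ by Proposition \ref{fourier}. So a multiple of $f$ by a constant of modulus one continues $Z_E$, and the formula follows.
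\end{proof}

\section{The large complex structure limit}\label{large}

The forms $dz_j$ and $dx_j$ have the same transition matrices. So $\Omega^p_{Y_\kappa}$ is the pullback of $E_p=\bigwedge^pT^*B\otimes\CC$. The metrics agree up to a constant factor, which does not affect the Laplacian. Thus
\begin{equation}\label{bcovsum}\log\TB(Y_\kappa)=\log\TB(B)+\sum_p(-1)^pp\,\mT_{E_p}(\kappa).\end{equation}

\begin{prp}\label{limit}
For $\kappa=is\,\id$, the sum $\sum_p(-1)^pp\,\mT_{E_p}(\kappa)$ tends to zero as $s\to\infty$.
\end{prp}

\subsection{A local cancellation}
Let $\xi$ be a real parallel one-form on a ball in $B$, and let $\Delta_\xi$ be the Laplacian of $D_\xi=d+2\pi\xi\wedge$ on $E_p$-valued forms. By \eqref{witten}, our operator on $L$ is locally of this form, with $\xi=sm$. We use the Clifford formalism of \cite[Chapter IV]{BZ}.

Write the flat connection of $E_p$ as a unitary connection plus a one-form $\psi$ with self-adjoint values. The unitary connection has curvature $-[\psi_i,\psi_j]$. Since the volume form of $g$ is parallel, $\tr\psi=0$. In this subsection $\nabla$ denotes the product of the Levi-Civita and unitary connections.

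In an orthonormal frame put $c_i=e^i\wedge{}-\iota_{e_i}$ and $\hat c_i=e^i\wedge{}+\iota_{e_i}$, and let $\varphi=\psi+2\pi\xi$. Then $D_\xi+D_\xi^*=\sum(c_i\nabla_i+\hat c_i\varphi_i)$. Squaring gives
\begin{equation}\label{weitz}
\Delta_\xi=\nabla^*\nabla+\mathcal R+\sum c_i\hat c_j\nabla_i\varphi_j+\sum\varphi_i^2+\frac12\sum(\hat c_i\hat c_j-c_ic_j)[\psi_i,\psi_j].
\end{equation}
Here $\mathcal R$ is linear in the Riemann tensor and has degree at most four in the Clifford generators $c_i,\hat c_i$. Let $u_k^p(\xi)$ be the $k$th heat coefficient of $\Delta_\xi$ on the diagonal. It is a polynomial in $\xi$.

\begin{lma}\label{cancel}
If $2k-d\leq n$, the part of degree $d$ in $\xi$ of $\sum_p(-1)^pp\,\str(Nu_k^p(\xi))$ vanishes.
\end{lma}
\begin{proof}
By Section \ref{heat}, $u_k^p$ is a sum of monomials. Their factors are covariant derivatives of the curvature tensors and of the zeroth order terms of \eqref{weitz}, in which we expand $\varphi=\psi+2\pi\xi$. Define the \emph{defect} of a factor or monomial to be
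\[2(\text{weight}-\text{degree in }\xi)-(\text{number of Clifford generators}).\]
It is additive, it is non-negative on every factor, and each further derivative raises it by two. The basic factors which involve $\psi$ have the following defects:
\[\begin{array}{c|ccccc}
\text{factor}&\xi_i\psi_i&c_i\hat c_j\nabla_i\psi_j&(\hat c_i\hat c_j-c_ic_j)[\psi_i,\psi_j]&\psi_i^2&[\psi_i,\psi_j]\\\hline
\text{defect}&2&2&2&4&4
\end{array}\]

The supertrace vanishes on products of fewer than $2n$ generators, and $N=\frac12\sum(1+c_i\hat c_i)$. So a contributing monomial has at least $2n-2$ generators. If $2k-d\leq n$, its defect is at most two. If it involves $\psi$, it therefore does so through exactly one factor, which is one of the first three in the table. All three have trace zero on $E_p$, and the other factors act as scalars on $E_p$. Such monomials contribute nothing.

The monomials without $\psi$ contribute the rank of $E_p$ times a quantity independent of $p$. Finally, $\sum_p(-1)^pp\binom np=0$ because $n\geq2$.
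\end{proof}

\subsection{Proof of Proposition \ref{limit}}
Write $\Delta(s)$ for the Laplacian on $L$, and put
\[\Theta(t,s)=\sum_p(-1)^pp\,\Str\big(Ne^{-t\Delta(s)}\big).\]
By \eqref{weitz}, $\Delta(s)-\Delta(1)$ is $4\pi^2(s^2-1)|m|^2$ plus an endomorphism of size $O(s|m|)$. For large $s$ it is at least $C^{-1}s^2$. By the min-max principle and Weyl's law on the $2n$-dimensional manifold $Y_{i\,\id}$, the $j$th eigenvalue of $\Delta(s)$ is at least $C^{-1}(j^{1/n}+s^2)$. This has two consequences:
\begin{itemize}
\item for $t\geq1$ we have $|\Theta(t,s)|\leq Ce^{-ts^2/C}$;
\item for $t\leq1$, replacing $e^{-t\Delta}$ by $K_t$ changes $\Theta$ by $O(ts^{-2})$, by \eqref{trunc} with $j=n+1$.
\end{itemize}

To describe $K_t$ uniformly in the mode, consider the operator \eqref{model} on $TB$. Over a ball it is invariant under translation in $y'$, and its Fourier transform in $y'$ is $D_\xi$. By Section \ref{heat}, its truncated heat kernel between $(x,y')$ and $(x,0)$ has the form $t^{-n}K(\sqrt t,x,y'/\sqrt t)$. Here $K$ is smooth on $[0,1]\times TB$ and decays rapidly, with all derivatives, along the fibres. Its Taylor coefficients in the first variable are polynomials times a Gaussian on each fibre.

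Taking the Fourier transform, we obtain a function $G$ on $[0,1]\times T^*B$ with the same properties, such that
\[\sum_p(-1)^pp\,\str\big(Nk_t(\Delta_\xi)\big)(x,x)=t^{-n/2}G(\sqrt t,x,\sqrt t\,\xi).\]
Let $G(r,x,\xi)\sim\sum r^jG_j(x,\xi)$ be its Taylor series. Compare with the heat expansion of $\Delta_\xi$ for fixed $\xi$. The term of degree $d$ in the Taylor series of $G_j$ at $\xi=0$ comes from the heat coefficient with $2k=j+d$. By Lemma \ref{cancel}, this Taylor series vanishes for $j\leq n$. Since $G_j$ is analytic in $\xi$, we conclude that $G_j=0$ for $j\leq n$.

For $1\leq j\leq n$ and $v>0$ set
\[\theta_j(v)=\int_B\sum_{m\neq0}G_{n+j}(x,vm)\,dx.\]
This decays rapidly as $v\to\infty$. By Poisson summation it equals $A_jv^{-n}+B_j+O(v^\infty)$ as $v\to0$, for some constants $A_j,B_j$. Define $R$ by
\[\Theta(t,s)=\sum_{j=1}^nt^{j/2}\theta_j(s\sqrt t)+R(t,s).\]
For $t\leq1$, Taylor's theorem and the bound $\sum_{m\neq0}(1+v|m|)^{-n-1}\leq Cv^{-n}$ give
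\[|R(t,s)|\leq Ct^{(n+1)/2}(s\sqrt t)^{-n}+Cts^{-2}\leq Ct^{1/2}s^{-2}.\]
For $t\geq1$, the decay of $\Theta$ and of the $\theta_j$ gives $|R(t,s)|\leq Ct^{-1}s^{-2}$.

The sum in the proposition is minus the derivative at $z=0$ of $\Gamma(z)^{-1}\int_0^\infty t^{z-1}\Theta\,dt$. The contribution of $R$ to this derivative is $\int_0^\infty R\,dt/t=O(s^{-2})$. After rescaling $t$, the transform of the $j$th term is $s^{-j-2z}$ times a function of $z$ which is independent of $s$ and holomorphic at zero. Its derivative at zero is $O(s^{-j}\log s)$. All these contributions tend to zero.\qed

\subsection{Proof of Theorem \ref{main}}
The holonomy of $T^*B$ around $\gamma$ fixes $m$ and induces $H_\gamma$ on the quotient. Therefore
\[\sum_p(-1)^pp\,\tr(E_p)_\gamma=\frac{d}{dv}\Big|_{v=1}(1-v)\det(1-vH_\gamma)=-\det(1-H_\gamma).\]
Since $B$ is oriented, $\det P_\gamma>0$, and so
\[\sgn\det(1-P_\gamma^{-1})=(-1)^{n-1}\sgn\det(1-P_\gamma).\]
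Comparing Theorems \ref{Aside} and \ref{Bside} term by term, we find
\[\sum_p(-1)^pp\,\log Z_{E_p}=2(-1)^nF_1.\]
Part (a) now follows from Theorem \ref{Bside}. By that theorem and \eqref{bcovsum}, there are constants $a,b,c$ independent of $\kappa$ such that, outside a discrete set,
\[\log\TB(Y_\kappa)=\log\TB(B)+as+b+cs^{-n}+4(-1)^n\re F_1(\kappa).\]
Take $\kappa=is\,\id$ and let $s\to\infty$. Then $F_1\to0$ by dominated convergence, so Proposition \ref{limit} forces $a=b=0$.\qed

\section{Examples}\label{examples}

\subsection{Nakamura threefolds}
In Example \ref{sol}, let $t\in\RR/\ZZ$ be the coordinate on the base circle, and take a metric of the form $dt^2+g_t$. Suppose that $m$ is not a multiple of $dt$. No non-trivial power of $M$ fixes it, so its component of $L$ has trivial linear holonomy. Such components contribute nothing to Theorem \ref{Aside}, whatever the metric.

On the component $m=\pm k\,dt$, with $k\geq1$, the flow is the suspension of $M^{\pm1}$. Its closed orbits are nondegenerate. So a small perturbation to a nondegenerate metric does not change their count up to any given action. By the Lefschetz formula, the orbits winding $l$ times around the base circle satisfy
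\[\sum_\gamma\frac{\sgn\det(1-P_\gamma)}{k_\gamma}=\frac{2-\tr M^l}{l}.\]
They have action $kl$, and $\det(1-H_\gamma)=2-\tr M^l$. With $w=e^{2\pi iz}$, this gives
\[F_1=\sum_{k,l\geq1}\frac{(2-w^l-w^{-l})^2}{l}\,q^{kl},\]
and hence
\[e^{-F_1}=\prod_{k\geq1}\frac{(1-q^k)^6(1-w^2q^k)(1-w^{-2}q^k)}{(1-wq^k)^4(1-w^{-1}q^k)^4}.\]
The identity $\wp'(z)=-\sigma(2z)/\sigma(z)^4$ and the product formula for the Weierstrass $\sigma$-function identify this with $\wp'(z;\tau)/\wp'(z;i\infty)$. The poles at $q^k=w^{\pm1}$ show that $F_1$ need not converge on all of $\HH$.

\subsection{The Kodaira-Thurston manifold}
For Example \ref{kt}, let $B$ be the quotient of $\RR^2$ by
\[(x,t)\mapsto(x,t+1),\qquad(x,t)\mapsto(x+1,t+x).\]
Then $X$ is the two-torus bundle over a two-torus with one trivial and one elementary unipotent monodromy, which is the Kodaira-Thurston manifold. Every $H_\gamma$ is the identity, so $F_1=0$.

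Let $u$ be the holonomy of $E$ along the $t$-circle. Take $g_0=dx^2+(dt-(x+\varepsilon)dx)^2$ with $\varepsilon$ irrational, and write $m=j\,dx+k\,dt$. If $k=0$, the return map of the flow is an irrational rotation and there are no closed orbits.

For each $k\neq0$ there are $|k|$ components of $L$, indexed by $j$ modulo $k$. Each is a cylinder with exactly one prime closed orbit, at $x=-\varepsilon-j/k$, of action $|k|$. For $k>0$ this orbit is repelling and has holonomy $u$. For $k<0$ it is attracting and has holonomy $u^{-1}$. Thus $g_0$ is nondegenerate and
\[\log Z_E=\sum_{k,l\geq1}\frac kl\,(u^l-u^{-l})\,q^{kl},\]
which is the product stated in Example \ref{kt}.

\end{document}
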